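\documentclass[aps,prd,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{On the largest tau flux that a sterile neutrino can carry through the Earth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Earth is opaque to active neutrinos of EeV energy, but a sterile
neutrino mixed with $\nu_\tau$ can carry the tau flavor across it. Farzan has
argued that a coupling to ultralight dark matter reconciles this possibility
with the IceCube bounds, with about $5\times10^{-4}$ emerging $\nu_\tau$ per
pion decay in the source. We determine how large this yield can be. For a
uniform chord of optical depth $\eta\geq15$, we prove that the probability of
emerging as an active neutrino is at most $1/[e(\eta-5)]$, and at most
$1/(\eta-5)$ times the absorption probability. Both bounds hold for every
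$3+1$ Hamiltonian and every incoming state, and both are asymptotically sharp.
They limit the yield per pion to $2/[e(\eta-5)]$. We then show that the same
dark matter coupling can deliver $2/(e\eta)$, because neutrinos produced in a
dark matter spike convert adiabatically into the fourth mass eigenstate. With
$|U_{\tau4}|^2=0.03$ the yield is about $0.03$, sixty times the earlier value
and within a factor of about two of the ceiling. The large $\nu_e$--$\nu_s$
mixing of the earlier scenario, since excluded by KATRIN, is not needed.
\end{abstract}
\maketitle

\section{Introduction}

Neutrino astronomers have always used the Earth as a filter, since only
neutrinos reach a detector from below. At the highest energies the filter
closes for them too. At 1~EeV the interaction length in the mantle is a few
hundred kilometers, so a steeply upgoing shower of this energy would point to
physics beyond the Standard Model (SM). The two such candidates reported by
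ANITA \cite{ANITA}, with chords of 5000--7500~km, have prompted dedicated
searches \cite{AugerUp,AugerSterile}. Whatever their origin, it is useful to
know how strong an upgoing signal a given extension of the SM can produce.

The simplest candidate is the $3+1$ scheme with $U_{\tau4}\neq0$
\cite{Cherry}. Its evolution in absorbing matter was solved numerically for
selected parameters by Huang \cite{Huang} and by Farzan \cite{Farzan}. The
Pierre Auger Collaboration has recently simulated the limit of large sterile
mass, and finds the best sensitivity when the interaction length of $\nu_4$ is
comparable to the chord \cite{AugerSterile}. These studies leave open whether a
resonance, a new potential or a suitable superposition of incoming states could
do much better.

A second question is where the $\nu_4$ flux comes from. Farzan \cite{Farzan}
showed that an ordinary source sends too many $\nu_\tau$ along with it, so that
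the regenerated PeV flux violates the IceCube bound of Ref.~\cite{Safa}. Her
remedy is a current--current coupling to ultralight Dark Matter (DM), which
stops $\nu_e$ and $\nu_\mu$ from oscillating into $\nu_\tau$ \cite{FPR}. The
sterile component is then fed through $|U_{e4}|^2=0.02$, and about
$5\times10^{-4}$ tau neutrinos emerge per $\nu_e$ emitted. This scenario has
two weak points. First, its benchmark, with $m_4=643$~eV, is now excluded by
KATRIN, whose limit on $|U_{e4}|^2$ reaches $5\times10^{-4}$ between 0.1 and
1~keV \cite{KATRIN}. Second, thousands of $\nu_e$ and $\nu_\mu$ are absorbed
for each emerging $\nu_\tau$. They are assumed to leave no trace, although they
do produce some secondary $\nu_\tau$ \cite{Soto}.

In this paper we answer both questions. We derive ceilings on the emerging flux
that hold for any Hamiltonian. We then show that the coupling of
Ref.~\cite{Farzan} comes close to them if the source lies in a DM spike
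\cite{GS}. The mechanism is an MSW resonance \cite{MSW} on the DM background,
an idea with a long history. It has been studied in halos for very small
active--sterile splittings \cite{Halo}, and in spikes for the three active
flavors \cite{Dev} (see also \cite{Spike2}). To our knowledge, the ceilings are
new, as is the use of this resonance to make a beam of keV-mass neutrinos that
approaches them.

In sect.~\ref{earth} we prove the bounds on propagation through the Earth. In
sect.~\ref{source} we compute the conversion at the source. In
sect.~\ref{revisit} we combine the two, compare with Ref.~\cite{Farzan} and
state what remains unresolved. Sect.~\ref{fin} contains our conclusions.

\section{$\nu_\tau$ mixed with a sterile neutrino in the opaque Earth\label{earth}}

We adopt the description of Ref.~\cite{Farzan}. The three active flavors
scatter with a common rate $\Gamma$, the state $|s\rangle=|\nu_s\rangle$ does
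not scatter, and the density is uniform along the chord. A neutrino that
scatters is counted as absorbed. In terms of $t=\Gamma\times{\rm distance}$,
\be\label{evol}
\frac{d\psi}{dt}=A\psi,\qquad A=-\frac{iH}{\Gamma}-\frac{\Pi}{2},\qquad
\Pi=1-|s\rangle\langle s|,
\ee
so that $A+A^\dagger=-\Pi$. We let $H$ be an {\it arbitrary} constant Hermitian
$4\times4$ matrix. It may contain any masses, mixings and phases, along with
standard and non-standard potentials. A chord of length $L$ has optical depth
$\eta=\Gamma L$. At 1~EeV and a density of 4.5~g/cm$^3$,
$\Gamma=0.003~{\rm km}^{-1}=5.9\times10^{-13}$~eV \cite{Farzan}, so the ANITA
chords have $\eta=15$--$22.5$.

Let $S=e^{\eta A}$. For a normalized incoming state $\psi$, the probabilities
of emerging as an active neutrino and of being absorbed are
\be
P_{\rm act}=\|\Pi S\psi\|^2,\qquad W=1-\|S\psi\|^2 .
\ee
We shall prove that for every $H$, every $\psi$ and every $\eta\geq15$,
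\be\label{A}
P_{\rm act}\leq\frac{1}{e(\eta-5)}
\ee
and
\be\label{B}
P_{\rm act}\leq\frac{W}{\eta-5}.
\ee
By linearity, the same bounds hold for incoherent mixtures. Notice that
(\ref{B}) follows from (\ref{A}) whenever $W\geq1/e$.

If $Av=\lambda v$ with $\|v\|=1$, then $-2\,{\rm Re}\,\lambda=\|\Pi v\|^2$.
That is, the damping rate of a mode equals its active fraction. Let $v$ be the
least damped mode and let $f=\|\Pi v\|^2$. We treat $f\leq1/3$ and $f>1/3$
separately. Neither argument requires $A$ to be diagonalizable.

Let us first take $f\leq1/3$. Write $\psi(t)=\psi_1v+\psi_\perp$ with
$\psi_\perp=Q\psi$ and $Q=1-vv^\dagger$. Using $QAv=0$ and
$v^\dagger A=-\lambda^*v^\dagger-v^\dagger\Pi$, we find
\be
\frac{d\psi_\perp}{dt}=QA\psi_\perp,\qquad
\frac{d\psi_1}{dt}=\lambda\psi_1-v^\dagger\Pi\psi_\perp .
\ee
Since $\|Qs\|^2=1-|\langle s|v\rangle|^2=f$, the first equation gives
\be
\frac{d\|\psi_\perp\|^2}{dt}=-\|\psi_\perp\|^2+|\langle s|\psi_\perp\rangle|^2
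\leq-(1-f)\|\psi_\perp\|^2 .
\ee
In the second, the source term is at most
$\|Q\Pi v\|\,\|\psi_\perp\|=\sqrt{f(1-f)}\,\|\psi_\perp\|$. Put
$x=|\psi_1(0)|$, $y=\|\psi_\perp(0)\|$ and $z=|\psi_1(\eta)|$, so that
$x^2+y^2=1$. Integrating, we obtain
\be\label{zb}
\|\psi_\perp(\eta)\|\leq wy,\qquad z\leq e^{-f\eta/2}(x+cy),
\ee
where
\be
w=e^{-(1-f)\eta/2},\qquad c=\frac{2\sqrt{f(1-f)}}{1-2f},\qquad
K\equiv1+c^2=\frac{1}{(1-2f)^2}.
\ee
It follows that
\be\label{amp}
\sqrt{P_{\rm act}}\leq\sqrt f\,z+wy\leq\sqrt{\varphi(f)}+w,\qquad
\varphi(f)=fKe^{-f\eta}.
\ee

We now bound $\varphi$. The function $\ln K$ is convex and vanishes at $f=0$,
so
\be\label{Kb}
K\leq e^{4.47f}\qquad{\rm for}\quad 0\leq f\leq1/10 .
\ee
Moreover, $d\ln\varphi/df=1/f+4/(1-2f)-\eta$. The sum of the first two terms is
convex and equals 15 at both $f=1/10$ and $f=1/3$, so $\varphi$ does not
increase between these points. Hence $\varphi\leq1/[e(\eta-4.47)]$ on all of
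$[0,1/3]$. For $f\leq1/4$ we have $w\leq e^{-3\eta/8}$, while
\be\label{margin}
\frac{1}{\sqrt{e(\eta-5)}}-\frac{1}{\sqrt{e(\eta-4.47)}}
\geq\frac{0.16}{(\eta-4.47)^{3/2}}>e^{-3\eta/8}.
\ee
At $\eta=15$ the last inequality reads $0.0047>0.0036$, and the ratio of its
two sides grows with $\eta$. For $1/4\leq f\leq1/3$ we use instead
$\sqrt\varphi+w\leq\sqrt{\varphi(1/4)}+e^{-\eta/3}=e^{-\eta/8}+e^{-\eta/3}$.
At $\eta=15$ this is $0.160$, below $1/\sqrt{e(\eta-5)}=0.192$, and it falls
faster as $\eta$ grows. This proves (\ref{A}) for $f\leq1/3$.

Let us turn to (\ref{B}). For $1/10\leq f\leq1/3$, Eq.~(\ref{zb}) gives
$\|S\psi\|^2\leq Ke^{-f\eta}+w^2<0.35$, since the log-convex function
$Ke^{-f\eta}$ is largest at an endpoint. Thus $W>1/e$, which is enough. For
$f\leq1/10$, we apply $(a+b)^2\leq(1+r)a^2+(1+1/r)b^2$ with $r=0.4/(\eta-5)$ to
the first inequality in (\ref{amp}). The result is
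\be\label{young}
(\eta-5)P_{\rm act}+\|S\psi\|^2\leq[1+(\eta-4.6)f]\,z^2+\zeta y^2,
\ee
where $\zeta=[1+2.5(\eta-5)(\eta-4.6)]\,e^{-0.9\eta}<10^{-3}$. The
Cauchy--Schwarz inequality, Bernoulli's inequality and Eq.~(\ref{Kb}) give
\begin{align}
z^2&\leq e^{-f\eta}\Big(1+\frac{c^2}{1-\zeta}\Big)\big[x^2+(1-\zeta)y^2\big]
\nonumber\\
&\leq e^{-f\eta}K^{1/(1-\zeta)}(1-\zeta y^2)
\leq e^{-(\eta-4.6)f}(1-\zeta y^2).
\end{align}
Since $(1+a)e^{-a}\leq1$, the right-hand side of (\ref{young}) is at most 1.
This is (\ref{B}).

It remains to treat $f>1/3$. Here all modes decay quickly, but nearly
degenerate modes can produce powers of $\eta$ that must be controlled. Define
$B=A+1/2$, $G(t)=e^{tB}$ and $\sigma(t)=\langle s|G(t)|s\rangle$. Then
$B+B^\dagger=|s\rangle\langle s|$. If $\mu_j$ are the eigenvalues of $B$, the
numbers $p_j=2\,{\rm Re}\,\mu_j$ lie in $[0,2/3]$ and sum to 1. By the
determinant formula for a rank-one update, the Laplace transform of $\sigma$
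satisfies
\be
1+\hat\sigma(\omega)=1+\langle s|(\omega-B)^{-1}|s\rangle
=\frac{\det(\omega+B^\dagger)}{\det(\omega-B)}
=\prod_j\Big(1+\frac{p_j}{\omega-\mu_j}\Big).
\ee
Thus $\sigma$ is a sum of convolutions of the functions $p_je^{\mu_jt}$.
Consequently $|\sigma|\leq\sigma_0$, where $\sigma_0$ is obtained by replacing
each $\mu_j$ with $p_j/2$:
\be
1+\hat\sigma_0(\omega)=\prod_j\frac{\omega+p_j/2}{\omega-p_j/2}
=\exp\Big[\sum_{k\ {\rm odd}}\frac{2}{k(2\omega)^k}\sum_jp_j^k\Big].
\ee
The coefficients of the expansion in $1/\omega$ are the derivatives of
$\sigma_0$ at $t=0$. They are polynomials with non-negative coefficients in the
power sums $\sum_jp_j^k$. By convexity, all these sums are largest for
$p=(2/3,1/3,0,0)$, in which case $\sigma_0=2e^{t/3}-e^{t/6}$. We conclude that
\be\label{sig}
|\sigma(t)|\leq2e^{t/3}.
\ee

Next, $(GG^\dagger)'=G|s\rangle\langle s|G^\dagger$ and
$(G^\dagger G)'=G^\dagger|s\rangle\langle s|G$. These imply
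\be
\langle s|GG^\dagger|s\rangle=\langle s|G^\dagger G|s\rangle
=\frac{d}{dt}{\rm Tr}\,GG^\dagger=1+\int_0^t|\sigma(t')|^2dt' .
\ee
With $S=e^{-\eta/2}G(\eta)$, we arrive at the exact relations
\begin{align}
{\rm Tr}\,SS^\dagger&=e^{-\eta}\Big[4+\eta+\int_0^\eta(\eta-t)|\sigma|^2dt\Big],\\
{\rm Tr}\,\Pi SS^\dagger&=e^{-\eta}\Big[3+\eta+\int_0^\eta(\eta-1-t)|\sigma|^2dt\Big].
\end{align}
We drop the negative contribution of $t>\eta-1$ to the second integral and
insert (\ref{sig}). This gives
\be
P_{\rm act}\leq e^{-\eta}\big[9e^{2(\eta-1)/3}-5\eta\big]<4.63\,e^{-\eta/3},
\qquad \|S\psi\|^2\leq9e^{-\eta/3}.
\ee
At $\eta=15$ the first bound is $0.031$, below $1/[e(\eta-5)]=0.037$, and it
falls faster as $\eta$ grows. The second bound gives $W>0.9$. This completes
the proof of (\ref{A}) and (\ref{B}). The proof applies equally with fewer than
three active states.

To see that the bounds are sharp, let only $\nu_\tau$ mix with $\nu_s$, with
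$|U_{\tau4}|=\sin\alpha$. We neglect the light masses and define
$\Delta=m_4^2/(2E_\nu)$, $\delta=\Delta/\Gamma$ and $b=V_{NC}/\Gamma-i/2$. In
the mantle $V_{NC}/\Gamma=-0.145$ for neutrinos and $+0.145$ for antineutrinos.
The $\tau$--$s$ block of $iA$ has eigenvalues
\be
\epsilon_\pm=\frac12\Big[\delta+b\pm\sqrt{(\delta-b)^2+4\delta b\sin^2\alpha}\Big].
\ee
The $\nu_\tau$ amplitude of an incoming $\nu_4$ starts at $\sin\alpha$ with
slope $-i(\epsilon_++\epsilon_-)\sin\alpha$. Therefore
\be\label{exact}
P(\nu_4\to\nu_\tau)=\sin^2\alpha\left|
\frac{\epsilon_+e^{-i\epsilon_+\eta}-\epsilon_-e^{-i\epsilon_-\eta}}
{\epsilon_+-\epsilon_-}\right|^2 .
\ee
For $\delta\to\infty$ we recover the familiar attenuation law \cite{Cherry},
$P=\sin^2\alpha\,e^{-\eta\sin^2\alpha}$ with $W=1-e^{-\eta\sin^2\alpha}$. It
gives $P=1/(e\eta)$ at $\sin^2\alpha=1/\eta$, and $P/W\to1/\eta$ as
$\alpha\to0$. Thus no resonance, new potential or choice of incoming state can
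improve on the best heavy sterile neutrino by more than a factor of
$\eta/(\eta-5)$.

A weaker bound holds for any number $N$ of sterile states. Let $\Pi$ still
project on the active states and write $S_t=e^{tA}$. Since
$S_{t+t'}S_{t+t'}^\dagger\leq S_tS_t^\dagger$, the function
$T(t)={\rm Tr}\,\Pi S_tS_t^\dagger$ does not increase. Also
$\int_0^\eta T\,dt={\rm Tr}(1-S^\dagger S)\leq3+N$, a sum rule akin to the
quantization of mean decay times in Ref.~\cite{Thiel}. Hence
\be\label{N}
P_{\rm act}\leq T(\eta)\leq\frac{3+N}{\eta}.
\ee

\section{Interaction with ultralight dark matter at the source\label{source}}

To approach the ceiling, most of the flux has to arrive as $\nu_4$. Vacuum
oscillations give only a fraction of order $|U_{e4}|^2$ or $|U_{\mu4}|^2$. We
now show that the interaction used in Refs.~\cite{Farzan,FPR} removes this
suppression. It couples the current of a complex scalar DM field to
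$\bar\nu_\beta\gamma^\mu\nu_\beta$ with strength $g_\beta/\Lambda^2$, and
induces the potentials
\be
V_\beta=\frac{g_\beta}{\Lambda^2}\frac{\rho_{DM}}{m_{DM}},\qquad
\beta=e,\mu,\tau,
\ee
which change sign for antineutrinos. Ref.~\cite{Farzan} infers
$|V_\beta|\ll10^{-18}$~eV in the local halo from the $\nu_\tau$ events at
IceCube, and adopts $V_\odot\sim10^{-19}$~eV. It also takes $V_\beta\ll\Delta$
at the source. We keep the coupling and drop this last assumption.

Neglecting the light masses, the Hamiltonian along the way is
\be
H=\Delta|\nu_4\rangle\langle\nu_4|+{\rm diag}(V_e,V_\mu,V_\tau,0).
\ee
Suppose that the largest potential is positive and belongs to a flavor
$a\in\{e,\mu\}$, and call it $V$. Write the potentials of the other three
states as $Vq$. The diagonal matrix $q$ is constant, and its largest entry
satisfies $0\leq\bar q<1$, with $\bar q$ not close to 1. Decompose
$|\nu_4\rangle=\varepsilon|\nu_a\rangle+|\nu'\rangle$, where
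$\varepsilon=|U_{a4}|\ll1$. Up to $O(\varepsilon^2)$,
\be
H=\begin{pmatrix}V&\varepsilon\Delta\langle\nu'|\\
\varepsilon\Delta|\nu'\rangle&H'\end{pmatrix},\qquad
H'=\Delta|\nu'\rangle\langle\nu'|+Vq .
\ee
Let $E'$ be the largest eigenvalue of $H'$ and let $\chi$ be its eigenvector.
Since $H'$ is a rank-one perturbation of $Vq$, its other eigenvalues do not
exceed $\bar qV$. Furthermore, $\Delta|U_{s4}|^2\leq E'\leq\Delta+\bar qV$ and
$dE'/dV=\langle\chi|q|\chi\rangle\leq\bar q<1$. The level $V$ therefore crosses
$E'$ exactly once, at a value $V_R$ with
\be
\Delta|U_{s4}|^2\leq V_R\leq\frac{\Delta}{1-\bar q}.
\ee
The remaining levels stay at least $(1-\bar q)\max(V,E')$ below the top one.
The crossing is thus an isolated two-level problem, even though $U_{\tau4}$ is
large.

Let $h=|d\ln\rho_{DM}/dr|^{-1}$ be the scale height at the crossing. The two
levels are coupled by $H_{12}=\varepsilon\Delta\langle\nu'|\chi\rangle$, and
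they separate at the rate
\be
\Big|\frac{d(V-E')}{dr}\Big|=\big(1-\langle\chi|q|\chi\rangle\big)\frac{V_R}{h}
=\frac{\Delta|\langle\nu'|\chi\rangle|^2}{h}.
\ee
In the last step we used
$V_R=E'=\Delta|\langle\nu'|\chi\rangle|^2+V_R\langle\chi|q|\chi\rangle$. The
transition takes place over a distance of order
$\max(\varepsilon h,\sqrt{h/\Delta})\ll h$, so the Landau--Zener formula
\cite{LZ} applies. The probability of jumping between the levels is
$\exp(-2\pi|H_{12}|^2/|d(V-E')/dr|)$, and the overlap
$\langle\nu'|\chi\rangle$ cancels in the exponent.

A $\nu_a$ produced inside the resonance radius starts in the top level.
Outside, where $V\ll\Delta$, the top level is $\nu_4$. Hence
\be\label{conv}
P(\nu_a\to\nu_4)=1-e^{-\gamma},\qquad
\gamma=2\pi|U_{a4}|^2\Delta\,h
\simeq20\,\frac{|U_{a4}|^2}{10^{-9}}\,\frac{h}{0.01~{\rm pc}}
\Big(\frac{m_4}{2~{\rm keV}}\Big)^2\frac{\rm EeV}{E_\nu}.
\ee
At fixed $h$, this depends neither on $U_{\tau4}$ nor on the other charges. The
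conversion is complete for mixings many orders of magnitude below the
laboratory limits. Since $V\ll\Delta$ in our Galaxy, the state is still $\nu_4$
when it reaches the Earth.

Taking $\rho_\odot=0.4$~GeV/cm$^3$, the resonance occurs at
\be
\rho_R\simeq8\times10^6~\frac{\rm GeV}{{\rm cm}^3}\,
\Big(\frac{m_4}{2~{\rm keV}}\Big)^2\frac{\rm EeV}{E_\nu}\,
\frac{10^{-19}~{\rm eV}}{V_\odot},
\ee
up to the factor $V_R/\Delta$ of order one. This is a modest density for a
spike around a supermassive black hole. For $\rho_{DM}\propto r^{-7/3}$
\cite{GS}, placing the resonance at 0.1~pc requires only $4\times10^3M_\odot$
of DM within that radius. In the benchmark spike of Ref.~\cite{Dev}, the
resonance lies at about 1.6~pc, where $h\simeq0.7$~pc. It would still lie at
about 0.08~pc if the bound on $V_\odot$ improved a thousandfold. Incoherent
scattering on the DM is suppressed by $m_{DM}^2$ at fixed $V$, and we neglect
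it.

Consider now the chain $\pi^+\to\mu^+\nu_\mu$, $\mu^+\to e^+\nu_e\bar\nu_\mu$.
For the $L_\mu-L_\tau$ charges of Ref.~\cite{FPR}, either $\nu_\mu$ or
$\bar\nu_\mu$ has the largest potential. One of the three neutrinos is then
converted, whichever the sign of the DM charge. For $V_e>V_\tau>V_\mu$ with
$V_e>0>V_\mu$, for example $V_e:V_\mu:V_\tau=2:-3:1$, two are converted:
\be\label{two}
\nu_e\to\nu_4,\qquad\bar\nu_\mu\to\bar\nu_4 .
\ee
In a muon-damped $\pi^+$ source where $V_\mu$ is the largest potential, the
entire flux becomes $\nu_4$. Sterile-dominated beams have also been postulated
in connection with the KM3NeT event \cite{Brdar}.

\section{Revisiting the $3+1$ scheme from the source to the detector\label{revisit}}

Let $F$ be the time-integrated flux that each of $\nu_e$, $\nu_\mu$ and
$\bar\nu_\mu$ would have at the Earth without oscillations. We define the yield
$Y$ such that the emerging flux of $\nu_\tau+\bar\nu_\tau$ is $YF$.

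We first bound $Y$ without any assumption about the oscillations en route. At
the source, the flux matrix in flavor space satisfies $\varrho\leq F\cdot1$,
separately for neutrinos and antineutrinos. Unitary evolution preserves this
inequality, and so does averaging over phases or trajectories. In each of the
two sectors, the emerging flux is therefore
\be
\langle\nu_\tau|S\varrho S^\dagger|\nu_\tau\rangle
\leq F\|S^\dagger\nu_\tau\|^2\leq F\|\Pi S\|^2 .
\ee
Eq.~(\ref{A}) then gives $Y\leq2/[e(\eta-5)]$. On the other hand, the
conversions (\ref{two}) give
$Y=P(\nu_4\to\nu_\tau)+P(\bar\nu_4\to\bar\nu_\tau)$, since such small values of
$U_{e4}$ and $U_{\mu4}$ play no role inside the Earth. For $\delta\gg1$ and
$\sin^2\alpha=1/\eta$, this tends to $2/(e\eta)$. The largest yield possible in
the $3+1$ scheme thus satisfies
\be\label{main}
\frac{2}{e\eta}\leq Y_{\max}\leq\frac{2}{e(\eta-5)} .
\ee

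Table~\ref{tab} lists values of Eq.~(\ref{exact}) at finite mass. The first row
uses the $m_4$ and $U_{\tau4}$ of Ref.~\cite{Farzan}, and reproduces the
probability of about 0.02 found there numerically. The next two rows respect
the strongest terrestrial limit, $|U_{\tau4}|^2\lesssim0.035$ \cite{BL}. The
yield is about sixty times that of Ref.~\cite{Farzan}, or about thirty times
for $L_\mu-L_\tau$ charges, where only one channel contributes. For
$m_4=2$~keV it amounts to 52\% and 72\% of the ceiling on the two chords.

\begin{table}[h]
\begin{tabular}{cc|cc|cc}
$m_4$&$|U_{\tau4}|^2$&$P(\nu_4\to\nu_\tau)$&$P(\bar\nu_4\to\bar\nu_\tau)$&
$Y$(5000 km)&$Y$(7500 km)\\ \hline
643 eV&0.1&$0.0250\,e^{-0.0251\eta}$&$0.0448\,e^{-0.0424\eta}$&0.041&0.032\\
1 keV&0.03&$0.0178\,e^{-0.0177\eta}$&$0.0304\,e^{-0.0295\eta}$&0.033&0.028\\
2 keV&0.03&$0.0272\,e^{-0.0271\eta}$&$0.0320\,e^{-0.0320\eta}$&0.038&0.030\\
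\hline
\multicolumn{4}{l|}{Ceiling, Eq.~(\ref{main})}&0.074&0.042\\
\multicolumn{4}{l|}{Reference value of Ref.~\cite{Farzan}, with $|U_{e4}|^2=0.02$}&
\multicolumn{2}{c}{$5\times10^{-4}$}
\end{tabular}
\caption{Yield per pion at $E_\nu=1$~EeV with the conversions (\ref{two}). The
probabilities are the slowly damped term of Eq.~(\ref{exact}). The other term
changes them by less than one percent.\label{tab}}
\end{table}

To compare event numbers, we follow the order-of-magnitude prescription of
Ref.~\cite{Farzan}. The ANITA acceptance is taken as $2\times10^9$~cm$^2$, and
the absorbed flux that regenerates is limited to $10^{-7}$~cm$^{-2}$. One event
then requires $F\simeq2\times10^{-8}$~cm$^{-2}$ instead of $10^{-6}$~cm$^{-2}$.

Suppose, pessimistically, that every neutrino of {\it any} flavor counts toward
the IceCube limit. Then $3F\leq10^{-7}$~cm$^{-2}$, and the allowed number of
events is $200\,Y/3$. This is about 2 in our scenario, against 0.03 in that of
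Ref.~\cite{Farzan}. Our scenario therefore needs neither the preservation of
flavor en route nor the invisibility of absorbed $\nu_e$ and $\nu_\mu$.

Suppose instead that the unconverted neutrinos keep their flavor and that only
absorbed $\nu_\tau$ count, as in Ref.~\cite{Farzan}. For $\delta\gg1$ the
allowed number is $200\sin^2\alpha/(e^{\eta\sin^2\alpha}-1)$, which is 11 and 6
on the two chords for $\sin^2\alpha=0.03$. This does not improve on the
estimate of 10 in Ref.~\cite{Farzan}, and there is little room to do so. By
Eq.~(\ref{B}), the number of events cannot exceed
\be
\frac{200}{\eta-5}=20\ \ (5000~{\rm km}),\qquad 11\ \ (7500~{\rm km}).
\ee
When all flavors are counted, this holds for any $3+1$ scheme and any incoming
flux. When only $\nu_\tau$ is counted, it holds whenever $\nu_e$ and $\nu_\mu$
decouple inside the Earth.

These results have limits that should be kept in mind.
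\begin{enumerate}
\item The bounds of sect.~\ref{earth} are proved for a uniform chord.
Eq.~(\ref{conv}) assumes a smooth DM profile, as in Ref.~\cite{Farzan}. We have
not studied how wave interference or self-interactions of the ultralight field
affect the spike.
\item The event numbers are only estimates. Absorption takes place all along
the chord, so the regenerated spectrum differs from the one for which the limit
of Ref.~\cite{Safa} was derived.
\item We do not claim to explain the ANITA events. A population of such sources
would also send tau leptons to IceCube \cite{Huang} and to Auger
\cite{AugerUp}, and our mechanism does not relieve that tension.
\item The suppression of active--sterile mixing before neutrino decoupling,
invoked in Ref.~\cite{Farzan}, carries over for $V_\tau\neq0$. However, the
relic neutrinos meet a level crossing of their own at a temperature of a few
tens of keV, both here and in Ref.~\cite{Farzan}. We have not followed the
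$\nu_4$ made there, so we do not establish that either scenario is
cosmologically viable. Nor have we examined the supernova constraints that
apply above $m_4\sim1$~keV \cite{BL}.
\end{enumerate}

\section{Conclusions\label{fin}}

We have determined how much tau flavor a sterile neutrino can carry through the
opaque Earth. On a uniform chord of optical depth $\eta\geq15$, the probability
of emerging as an active neutrino is at most $1/[e(\eta-5)]$, and each emerging
neutrino is accompanied on average by at least $\eta-5$ absorbed ones. These
bounds hold for all masses, mixings, potentials and incoming states in the
$3+1$ scheme, and they are sharp at large $\eta$. With $N$ sterile states the
probability is at most $(3+N)/\eta$.

We have also shown that ordinary pion decay can come close to the $3+1$
ceiling. If the source lies in a DM spike, the current--current interaction
with ultralight DM converts up to two of the three neutrinos into $\nu_4$. The
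tau yield is then about 0.03 per pion instead of $5\times10^{-4}$, with
$|U_{e4}|^2$ and $|U_{\mu4}|^2$ as small as $10^{-9}$. By Eq.~(\ref{main}), no
change to the oscillations between the source and the detector can raise this
yield by much more than a factor of two. It therefore provides a near-maximal
$3+1$ benchmark for searches for upgoing showers.

\end{document}
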